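\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\title[Mixed expansion formula and Schur's Pfaffian]
{The mixed expansion of rectangular Schur functions and Schur's Pfaffian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short elementary proof is given of the formulas of Ikeda, Mizukawa,
Nakajima and Yamada, which expand a rectangular Schur function in products
of $S$- and $Q$-functions. Both formulas follow from one expansion without
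signs, in which the $Q$-functions may have negative indices. That expansion
is obtained from Schur's Pfaffian identity by extracting a single
coefficient.
\end{abstract}
\maketitle

\section{Introduction}

We give an elementary proof of the mixed expansion formulas for the Schur
functions of rectangular shape.

These formulas are due to Ikeda, Mizukawa, Nakajima and Yamada \cite{imny}.
They have the form
\begin{equation}\label{intro1}
\sum_{\mu}\delta(\mu)\,Q_{\mu[0]}(t)\,S_{\mu[1]}(t^{(2)})=S_{\square}(t).
\end{equation}
Here $\mu$ ranges over the strict partitions that arise from a $4$-bar core
by adding a given number of nodes of one color, $(\mu[0],\mu[1])$ is the
$4$-bar quotient of $\mu$, and $\delta(\mu)$ is a sign. The proof in
\cite{imny}, the only one we know of, compares two realizations of the basic
$A_1^{(1)}$-module. It uses the boson-fermion correspondence and vertex
operators, and it ends by determining fourth roots of unity in four cases.
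The same method was applied to $A_2^{(2)}$ in \cite{mnsy}. For an arbitrary
shape, Aokage, Mizukawa and Yamada \cite{amy} wrote the coefficients of the
mixed expansion as signed sums of products of Stembridge and
Littlewood--Richardson coefficients.

Our argument runs as follows. We extend the Pfaffian $Q_\la$ to a function
$\hQ$ that is alternating in arbitrary integer indices, and we show
(Proposition \ref{key}) that
\begin{equation}\label{intro2}
S_{\square(n,N-n)}(t)=\sum_{K}\hQ_K(t)\,S_{\nu(K)}(t^{(2)}).
\end{equation}
The sum is over all $n$-element subsets $K$ of $\{N-1,N-3,N-5,\ldots\}$, and
$\nu(K)$ is the partition encoded by $K$. A negative index $-u$ of $\hQ_K$
either cancels an index $u$ or makes the term vanish. The surviving sets $K$
correspond to the strict partitions $\mu$ in (\ref{intro1}), and the two
formulas of \cite{imny} correspond to the two parities of $N$. Apart from
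basic properties of determinants and Pfaffians, the only result we quote is
the duality between $S_\la$ and $S_{\la'}$.

Several ingredients come from earlier work. Lemma \ref{schur} is Schur's
Pfaffian identity \cite{schur}, with its usual proof. Identity
(\ref{product}) is the scalar counterpart of the factorization of a vertex
operator into a neutral and a charged fermion in \cite[\S6]{imny}, where the
rectangle is also obtained from a squared Vandermonde determinant. Our way of
extracting a coefficient is the classical symmetrization behind the integral
formulas of Andr\'eief and de Bruijn \cite{db}. Finally, $Q$-functions with
negative indices are familiar from the vertex operator construction, and Graf
and Jing \cite{gj} cancel pairs $u,-u$ by a Pfaffian expansion like that in
Lemma \ref{cancel}. Their extension has $Q_{u,-u}=0$ and
$Q_{-u,u}=2(-1)^u$, so it is not alternating. We build our Pfaffians from the
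skew-symmetric part of these two-index functions, and this is what makes the
symmetrization possible.

Sections \ref{partition} and \ref{formula} contain the definitions and the
statement of the theorem. Section \ref{alt} introduces $\hQ$, and Section
\ref{gen} proves (\ref{intro2}). In Section \ref{proof} we translate
(\ref{intro2}) into (\ref{intro1}).

\section{Combinatorics of Partitions}\label{partition}

The notions in this section are those of \cite[\S2]{imny}.

\subsection{Partitions}
We write $|\la|$ for the size of a partition $\la$ and $\la'$ for its
conjugate. The rectangle $(b^a)$ is denoted by $\square(a,b)$. A partition
with distinct non-zero parts is called \emph{strict}, and is identified with
the set of these parts.

\subsection{Adding nodes}
A node in column $j$ has color $0$ if $j\equiv0,1\pmod 4$, and color $1$
otherwise. For a strict partition $\la$, let $I_i^n(\la)$ consist of the
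strict partitions $\mu\supset\la$ such that $\mu/\la$ has $n$ nodes, all of
color $i$. The \emph{$4$-bar cores} are $c_0=\emptyset$ and
$$
c_m=(4m-3,\ldots,5,1),\qquad c_{-m}=(4m-1,\ldots,7,3)\qquad(m>0).
$$

\subsection{$4$-bar quotient}
Let $\mu$ be a strict partition. Halving its even parts gives a strict
partition $\mu[0]$. Its odd parts are recorded in the Maya diagram
$$
\M(\mu)=\{j\ge0\mid 4j+1\in\mu\}\cup\{j<0\mid -4j-1\notin\mu\}.
$$
If $i_1>i_2>\cdots$ are the elements of $\M(\mu)$, there is an integer $d$
with $i_k=d-k$ for all large $k$, and one sets $\mu[1]=(i_k+k-d)_{k\ge1}$.

Call an integer outside $\M(\mu)$ a \emph{hole}. The length of the $k$-th row
of $\mu[1]$ is then the number of holes smaller than $i_k$. It follows that
the length of the $r$-th column is the number of elements of $\M(\mu)$ larger
than the $r$-th smallest hole.

\subsection{Sign}
\begin{Def}\label{sign}
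Let $m\ge0$, and let $\mu$ belong to $I_1^n(c_m)$ or to $I_0^n(c_{-m})$. The
\emph{even beads} of $\mu$ are its positive even parts, together with $0$ if
we are in the second case and $\mu_{m+1}=0$. Let $g(\mu)$ count the pairs
$x<y$ in which $x$ is an even bead and $y$ is a part congruent to $1$
modulo $4$. Put $\delta(\mu)=(-1)^{g(\mu)}$.
\end{Def}

On the $4$-bar abacus of \cite{imny}, $x$ lies on the leftmost runner and $y$
on the central one. (When $m=0$, no bead is placed on $0$ in \cite{imny}.
This concerns only $\mu=\emptyset$, whose sign is $1$ either way.)

\begin{exam}
For $\mu=(10,5,2)\in I_1^2(c_3)$ we have $\mu[0]=(5,1)$,
$\M(\mu)=\{1,-1,-2,\ldots\}$, $\mu[1]=(1)$ and $\delta(\mu)=-1$.
\end{exam}

\section{Main Result}\label{formula}

Let $t=(t_1,t_2,t_3,\ldots)$ and $t^{(2)}=(t_2,t_4,t_6,\ldots)$. Put
\begin{align*}
h(z)&=\sum_r h_r(t)z^r=\exp\sum_{j\ge1}t_jz^j,\\
q(z)&=\sum_r q_r(t)z^r=\exp\sum_{j\ge1}t_{2j-1}z^{2j-1},
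\end{align*}
so that $h_r=q_r=0$ for $r<0$. The $S$-function of a partition $\la$ is
$S_\la(t)=\det(h_{\la_i-i+j}(t))$. The $Q$-function of a strict partition
$\la$ is $Q_\la(t)=\Pf(Q_{\la_i,\la_j})$, where a zero is appended to $\la$
if its length is odd, and the entries above the diagonal are given by
$$
Q_{r,s}=q_rq_s+2\sum_{k\ge1}(-1)^kq_{r+k}q_{s-k}\qquad(r>s\ge0).
$$
We recall that the substitution $\omega\colon t_j\mapsto(-1)^{j-1}t_j$ sends
$S_\la(t)$ to $S_{\la'}(t)$ \cite[I, (2.13) and (3.8)]{mac}. By homogeneity,
this can also be written as $S_\la(-t)=(-1)^{|\la|}S_{\la'}(t)$.

\begin{thm}[{\cite[Theorem 3.1]{imny}}]\label{main}
For all integers $m,n\ge0$,
\begin{align}
\sum_{\mu\in I_1^n(c_m)}\delta(\mu)\,Q_{\mu[0]}(t)\,S_{\mu[1]}(t^{(2)})
&=S_{\square(2m-n,n)}(t),\label{first}\\
\sum_{\mu\in I_0^n(c_{-m})}\delta(\mu)\,Q_{\mu[0]}(t)\,S_{\mu[1]}(t^{(2)})
&=S_{\square(n,2m+1-n)}(t),\label{second}
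\end{align}
where the right hand side is read as $0$ when the sum is empty.
\end{thm}

\section{Alternating $Q$-functions}\label{alt}

For a skew-symmetric matrix $(a_{ij})$ of order $n$ and a vector $(v_i)$, let
$\Pf(a_{ij}\mid v_i)$ mean $\Pf(a_{ij})$ if $n$ is even. If $n$ is odd, let
it mean the Pfaffian of order $n+1$ with the border $a_{i,n+1}=v_i$. In
either case it is alternating in the indices $1,\ldots,n$, and each index
occurs exactly once in each of its terms.

\begin{Def}
For $r,s\in\Z$ and $\alpha\in\Z^n$, set
$$
\hQ_{r,s}=\sum_{k\ne0}(-1)^k\sgn(k)\,q_{r+k}\,q_{s-k}=-\hQ_{s,r},\qquad
\hQ_\alpha=\Pf(\hQ_{\alpha_i,\alpha_j}\mid q_{\alpha_i}).
$$
For a finite set $K\subset\Z$, define $\hQ_K$ by listing $K$ in decreasing
order. For $u>0$, put $b_K(u)=\sharp\{k\in K\mid -u<k<u\}$.
\end{Def}

\begin{lem}\label{cancel}
If $K$ has no negative element, then $\hQ_K=Q_{K\setminus\{0\}}$. If $K$ has
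a negative element $-u$, then
$$
\hQ_K=\begin{cases}
(-1)^{u+1+b_K(u)}\,\hQ_{K\setminus\{u,-u\}}&(u\in K),\\
0&(u\notin K).
\end{cases}
$$
\end{lem}

\begin{proof}
From $q(z)q(-z)=1$ we get
$\sum_{k\in\Z}(-1)^kq_{r+k}q_{s-k}=(-1)^r\delta_{r+s,0}$. Adding this to the
definition of $\hQ_{r,s}$ gives
\begin{equation}\label{two}
\hQ_{r,s}+(-1)^r\delta_{r+s,0}=q_rq_s+2\sum_{k\ge1}(-1)^kq_{r+k}q_{s-k}.
\end{equation}
Thus $\hQ_{r,s}=Q_{r,s}$ for $r>s\ge0$, and in particular $\hQ_{r,0}=q_r$ for
$r>0$. So the first assertion is the definition of $Q_{K\setminus\{0\}}$,
unless $0\in K$ and $\sharp K$ is odd. In that case, subtract the row and
column of the index $0$ from the border. The border becomes
$(0,\ldots,0,1)$, and expansion along it gives $Q_{K\setminus\{0\}}$.

For $s=-u<0$ the right hand side of (\ref{two}) vanishes, so
$\hQ_{r,-u}=(-1)^{u+1}\delta_{r,u}$. Also $q_{-u}=0$. The second assertion
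follows by expansion along the column of $-u$, because $b_K(u)$ indices stand
between $u$ and $-u$.
\end{proof}

\section{Generating functions}\label{gen}

We use formal series $F=\sum_{\alpha\in\Z^n}F_\alpha z^\alpha$ in
$z_1,\ldots,z_n$ with no terms of negative total degree. They form a module
over the ring of formal power series, since each coefficient of the product
of $F$ with a power series is a finite sum. Series in disjoint sets of
variables can also be multiplied. The series
$$
\ep(z,w)=\sum_{k\ne0}(-1)^k\sgn(k)\,(w/z)^k=-\ep(w,z)
$$
satisfies
$$
(z+w)\,\ep(z,w)=z-w,\qquad
\ep(z,w)\,q(z)q(w)=\sum_{r,s\in\Z}\hQ_{r,s}z^rw^s.
$$
Applying the second relation to each term of the Pfaffian, we obtain
\begin{equation}\label{genQ}
\sum_{\alpha\in\Z^n}\hQ_\alpha z^\alpha
=\Pf(\ep(z_i,z_j)\mid1)\prod_{i=1}^nq(z_i).
\end{equation}

\begin{lem}[Schur]\label{schur}
With $\Delta(z)=\prod_{i<j}(z_i-z_j)$, we have
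$$
\Pf(\ep(z_i,z_j)\mid1)\prod_{i<j}(z_i+z_j)=\Delta(z).
$$
\end{lem}

\begin{proof}
In each term on the left, every $\ep(z_i,z_j)$ combines with the factor
$z_i+z_j$ to give $z_i-z_j$. Hence the left hand side is an alternating
homogeneous polynomial of degree $\binom n2$, and so a constant multiple of
$\Delta(z)$. Comparing the coefficients of
$z_1^{n-1}z_2^{n-2}\cdots z_{n-1}$ shows that the constant is the Pfaffian
with all entries above the diagonal equal to $1$. By induction and expansion
along the first row, this Pfaffian is $1-1+\cdots+1=1$.
\end{proof}

Fix an integer $N\ge0$ and let $X$ be the infinite set
$\{N-1,N-3,N-5,\ldots\}$. For a finite set $K\subset X$, let $\nu(K)$ be the
partition whose rows have the lengths
$$
\sharp\{x\in X\setminus K\mid x>k\}\qquad(k\in K).
$$

\begin{prop}\label{key}
For $0\le n\le N$ we have
$$
S_{\square(n,N-n)}(t)
=\sum_{K\subset X,\ \sharp K=n}\hQ_K(t)\,S_{\nu(K)}(t^{(2)}).
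$$
\end{prop}

\begin{proof}
Put $a(z)=\sum_rh_r(t^{(2)})z^r$, so that $h(z)=q(z)a(z^2)$. Vandermonde's
formula gives $\det(z_i^{2j-2})=\det(z_i^{j-1})\prod_{i<j}(z_i+z_j)$. Hence,
by (\ref{genQ}) and Lemma \ref{schur},
\begin{equation}\label{product}
\Bigl(\sum_\alpha\hQ_\alpha z^\alpha\Bigr)\cdot
\det\bigl(z_i^{2j-2}a(z_i^2)\bigr)
=\Delta(z)\cdot\det\bigl(z_i^{j-1}h(z_i)\bigr).
\end{equation}
Each side is a product $F\cdot G$ of two alternating series. In such a
product the coefficient of $(z_1\cdots z_n)^{N-1}$ is $n!$ times
$$
\sum_{k_1>\cdots>k_n}F_{(k_1,\ldots,k_n)}\,G_{(N-1-k_1,\ldots,N-1-k_n)}.
$$

On the right of (\ref{product}) only $k_i=n-i$ contributes, and the sum is
$\det(h_{N-n+i-j}(t))=S_{\square(n,N-n)}(t)$.

On the left, $G$ is a power series in $z_1^2,\ldots,z_n^2$, so only subsets
$K=\{k_1>\cdots>k_n\}$ of $X$ contribute. The number of elements of
$X\setminus K$ larger than $k_i$ is $r_i=\frac12(N-1-k_i)-(i-1)$, and the
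contribution of $K$ is $\hQ_K\det(h_{r_i+i-j}(t^{(2)}))$. Reversing the order
of both the rows and the columns shows that this determinant is
$S_{(r_n,\ldots,r_1)}(t^{(2)})=S_{\nu(K)}(t^{(2)})$.
\end{proof}

\section{Proof of the main theorem}\label{proof}

Take $N=2m$ for (\ref{first}) and $N=2m+1$ for (\ref{second}). In both cases
the parts of the core are the numbers $2u-1$, where $u$ runs over the
positive elements of $X$. Nodes of the prescribed color can lengthen each row
by $0$, $1$ or $2$. If $N$ is odd, they can also create one new row, of
length $1$. We record a partition $\mu$ obtained in this way by a set
$K\subset X$, and sort the positive $u\in X$ into three classes:
$$
\begin{array}{c|ccc}
\text{the part $2u-1$ becomes}&2u-1&2u&2u+1\\ \hline
K\cap\{u,-u\}&\emptyset&\{u\}&\{u,-u\}\\
\text{class of $u$}&A&B&C
\end{array}
$$
For odd $N$, we put $0$ in $K$ exactly when the new row is present.

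The map $\mu\mapsto K$ is a bijection from the index set of the sum onto the
$n$-element sets $K\subset X$ such that
\begin{equation}\label{adm}
-u\in K\ \Longrightarrow\ u\in K\qquad(u>0).
\end{equation}
In particular the sum is empty exactly when $n>N$, so we assume $n\le N$. By
Lemma \ref{cancel}, the sets violating (\ref{adm}) contribute nothing to
Proposition \ref{key}. For the other sets we remove the pairs $\pm u$
$(u\in C)$ one at a time. Removing a pair does not change the parity of any
$b_K(u)$, and $B=\mu[0]$. Therefore
\begin{equation}\label{QK}
\hQ_K=(-1)^{\sum_{u\in C}(u+1+b_K(u))}\,Q_{\mu[0]}.
\end{equation}
It remains to read off $\mu[1]$ and $\delta(\mu)$ from $K$.

\medskip
\underline{Case 1}: $N=2m+1$, so the elements of $X$ are even.

Every $j<-m$ lies in $\M(\mu)$. For $j\ge-m$, the construction of $K$ shows
that $j\in\M(\mu)$ if and only if $-2j\in K$. Thus $j\mapsto-2j$ carries the
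holes onto $X\setminus K$ and reverses the order. The description of the rows
of $\mu[1]$ in Section \ref{partition} now gives $\mu[1]=\nu(K)$.

The parts congruent to $1$ modulo $4$ are the numbers $2u+1$ $(u\in C)$, and
possibly a part $1$, which exceeds no even bead. The positive even beads
below $2u+1$ are the numbers $2v$ with $v\in B$ and $v<u$, and $0$ is a bead
exactly when $0\notin K$. So the number of even beads below $2u+1$ has the
parity of $b_K(u)+1$. As $u$ is even, the sign in (\ref{QK}) is
$\delta(\mu)$. Hence Proposition \ref{key} is formula (\ref{second}).

\medskip
\underline{Case 2}: $N=2m$, so the elements of $X$ are odd.

The substitution $\omega$ fixes $\hQ_K$ and sends $t^{(2)}$ to $-t^{(2)}$. It
turns Proposition \ref{key} into
\begin{equation}\label{dual}
S_{\square(2m-n,n)}(t)
=\sum_K(-1)^{|\nu(K)|}\,\hQ_K(t)\,S_{\nu(K)'}(t^{(2)}).
\end{equation}
Every $j\ge m$ is a hole. For $j<m$, the construction of $K$ shows that $j$
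is a hole if and only if $2j+1\in K$. Thus $j\mapsto2j+1$ carries $\M(\mu)$
onto $X\setminus K$ and preserves the order. The description of the columns
of $\mu[1]$ gives $\mu[1]=\nu(K)'$.

The size $|\nu(K)|$ counts the pairs $k<x$ with $k\in K$ and
$x\in X\setminus K$. Sort them by $u=\max(|k|,|x|)$. By (\ref{adm}), either
$x=u\in A$ and $|k|<u$, or $-k=u\in C$ and $|x|<u$. Since $X$ has $u-1$
elements strictly between $-u$ and $u$, we find
$$
|\nu(K)|=\sum_{u\in A}b_K(u)+\sum_{u\in C}\bigl(u-1-b_K(u)\bigr).
$$
The parts congruent to $1$ modulo $4$ are the numbers $2u-1$ $(u\in A)$, and
the number of even beads below $2u-1$ is
$\sharp\{v\in B\mid v<u\}\equiv b_K(u)\pmod2$. So the first sum has the
parity of $g(\mu)$. The second has the parity of the exponent in (\ref{QK}).
Hence $(-1)^{|\nu(K)|}\hQ_K=\delta(\mu)Q_{\mu[0]}$, and (\ref{dual}) is
formula (\ref{first}). This completes the proof of Theorem \ref{main}. \qed

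\begin{exam}
For $N=6$ and $n=2$ the surviving sets are as follows.
$$
\begin{array}{c|c|c|c|c|c}
K&\hQ_K&\nu(K)&\mu&\mu[1]&\delta(\mu)\\ \hline
\{5,3\}&Q_{53}&\emptyset&(10,6,1)&\emptyset&+\\
\{5,1\}&Q_{51}&(1)&(10,5,2)&(1)&-\\
\{3,1\}&Q_{31}&(1,1)&(9,6,2)&(2)&+\\
\{5,-5\}&1&(4)&(11,5,1)&(1^4)&+\\
\{3,-3\}&1&(3,1)&(9,7,1)&(2,1,1)&+\\
\{1,-1\}&1&(2,2)&(9,5,3)&(2,2)&+
\end{array}
$$
With the $S$-functions on the right evaluated at $t^{(2)}$, Proposition
\ref{key} and its image under $\omega$ read
\begin{align*}
S_{\square(2,4)}(t)&=Q_{53}+Q_{51}S_1+Q_{31}S_{1^2}+S_4+S_{31}+S_{2^2},\\
S_{\square(4,2)}(t)&=Q_{53}-Q_{51}S_1+Q_{31}S_2+S_{1^4}+S_{21^2}+S_{2^2}.
\end{align*}
The second line is (\ref{first}) for $m=3$ and $n=2$, in agreement with
\cite[Example 3.2]{imny}.
\end{exam}

\end{document}
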